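\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\bone}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}

\begin{document}

\title[The Poisson hypothesis]{The Poisson hypothesis for queueing networks\\ with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

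\begin{abstract}
The Poisson hypothesis asserts that the nodes of a large stationary queueing network behave as independent queues with Poisson inputs. We prove it for generalized Jackson networks with small routing probabilities, without a low load condition and without smoothness of the service laws. For open networks whose route lengths are uniformly tight, it holds at every node as soon as the service times have finite mean. For closed networks with nonarithmetic service laws of finite variance, most nodes have mixed Poisson inputs, whatever the topology. The rate is deterministic if the routing is reversible, or dense and well connected. This covers random walk routing on all connected regular graphs of diverging degree, and the mean-field version of every finite network. The proofs start from the method of Pang and Pardoux for non-Markovian epidemics, in which a random intensity is replaced by a deterministic one inside the same Poisson random measure.
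\end{abstract}

\maketitle

\section{Introduction}

A server in a large communication network receives its traffic in many thin streams. Since the work of Kleinrock \cite{Kl}, it has been common practice to treat their superposition as a Poisson process, and distinct servers as independent. The claim that this is asymptotically exact in equilibrium is known as the \emph{Poisson hypothesis}. With exponential service times one has a product form at hand. With other service laws there is no formula for the stationary distribution, and the hypothesis can fail, because the servers may synchronize. Rybko, Shlosman and Vladimirov \cite{RSV09} exhibited such oscillations at high load, in a network with several customer classes.

In this paper we treat networks with one class of customers, at all loads. Theorem \ref{th:open} proves the hypothesis for open networks. Theorem \ref{th:local} shows that a closed network of any topology is locally in equilibrium, with a possibly random rate. Theorem \ref{th:closed} identifies that rate, and so proves the hypothesis, for reversible routing and for dense routing.

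Our starting point is the method by which Pang and Pardoux \cite{PP} study epidemics with varying infectivity. They write the infections in terms of a Poisson random measure whose marks carry the non-Markovian data. They then replace the random intensity by a deterministic one, keeping the same measure. The force of infection becomes a sum of independent random functions, and the feedback is controlled by a Volterra equation. Here the role of the force of infection is played by the weighted sum of the departure processes upstream of a node. This sum has no density in time, so we use soft local times \cite{PT} instead of thinning. The replacement shows that the input of a node is asymptotically Poisson \emph{given a random mean measure}.

The main difficulty is to show that this measure is a multiple of Lebesgue measure. For open networks we use a minimum principle along the route by which a customer came. For closed networks there is no source from which to start, and we use a variational argument. By an inequality of Rolski \cite{Ro}, fluctuations of the mean measure can only increase the mean queue length. We show that any such increase makes the mean output less bursty than the input, in the sense of Cruz \cite{Cr}. In a closed network the inputs are averages of the outputs, so the average burstiness cannot decrease. Rolski's inequality is therefore an equality, and we determine its case of equality.

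The closest earlier work concerns the closed network on the complete graph with identical servers. Stolyar \cite{St} treated constant service times, and Karpelevich and Rybko \cite{KR} obtained the limit on finite time intervals. Rybko and Shlosman \cite{RS05} proved the hypothesis for service laws with a positive and regular density and a moment of order above two; see \cite{VPRS} for asymptotic independence. Their main tool is a self-averaging identity, from which they derive a maximum principle. Our Lemma \ref{lem:min} is a version of that principle, obtained here by coupling. For mean-field versions of more general networks, which may have several classes, the hypothesis has been proved at low load \cite{RSV10,RSV17}. Related results are the Poisson approximation of flows in Markovian networks \cite{BaBr} and the finite-horizon limits in \cite{BDT}. Our use of a stationary limit along a route is in the spirit of \cite{MP}. To our knowledge, the hypothesis was not previously known at all loads and for general service laws beyond the symmetric network. Even in that case, Theorem \ref{th:closed} replaces the conditions of \cite{RS05} by two conditions neither of which can be dropped. Our results concern stationary regimes; relaxation from arbitrary initial states is a different question \cite{RS05,RS08}.

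Section \ref{sec:main} contains the models and the results. Section \ref{sec:cox} carries out the replacement of the intensities, with a roadmap in Subsection \ref{sec:rep}. The theorems are proved in Section \ref{sec:complete}. Three standard facts are recalled in the Appendix.

\subsection{Notation}
Lebesgue measure is denoted by $\ell$. Radon measures carry the vague topology, and $\La(\varphi)=\int\varphi\,d\La$. Once an initial time $s$ is fixed, we write $\La(t)$ for $\La(s,t]$. A stationary random measure of finite intensity has a \emph{rate} $\lim_{t\to\infty}\La(-t,0]/t=\lim_{t\to\infty}\La(0,t]/t$, a.s. and in $L^1$. A law is \emph{arithmetic} if it is carried by $d\mathbb Z$ for some $d>0$. We put $F*g(t)=\int_{[0,t]}g(t-u)F(du)$. Constants $c,C$ may change from line to line, and do not depend on the size of the network or on the node.

\section{The models and main results}\label{sec:main}

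Fix laws $F_1,\dots,F_p$ on $(0,\infty)$ with finite means $m_1,\dots,m_p$. The $n$-th network has $n$ nodes, each a single server working in order of arrival. Node $j$ has a type $a(j)\in\{1,\dots,p\}$, and its service times are i.i.d. with law $F_{a(j)}$. A quantity attached to a type may also be indexed by a node of that type, as in $m_j$. Customers enter node $j$ from outside according to a Poisson process of rate $\alpha_j\ge0$. After service at $i$, a customer moves to $j$ with probability $P_{ij}$, and leaves with probability $P_{i\partial}=1-\sum_jP_{ij}$. All these random elements are independent. The dependence on $n$ is usually not shown.

The state of node $j$ is $X_j=(Q_j,H_j)$, where $Q_j$ is the number of customers and $H_j$ is the residual service time, with $H_j=0$ if $Q_j=0$. Let $A_j$ and $D_j$ be its arrival and departure point processes. We consider any stationary regime of the network, indexed by $t\in\R$. See \cite{BF,KM} for existence and uniqueness.

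\begin{assumption}\label{as:thin}
We have $\ep_n:=\max_{i,j}P_{ij}\to0$. There are numbers $v_j$, lying in a fixed compact subset of $(0,\infty)$, such that
\begin{equation}\label{traffic}
v_j=\alpha_j+\sum_iv_iP_{ij},\qquad 1\le j\le n.
\end{equation}
\end{assumption}

The \emph{backward route} $(J_k)_{k\ge0}$ is a Markov chain, independent of the network. It jumps from $j$ to $i$ with probability $\hat P_{ji}=v_iP_{ij}/v_j$, and to an absorbing state $\partial$ with probability $\alpha_j/v_j$.

\begin{definition}
The Poisson hypothesis holds with rates $rv_j$ on the sets $\mathcal V_n\subset\{1,\dots,n\}$ if the following is true for every $k$. Choose $k$ distinct nodes in each $\mathcal V_n$, and a subsequence along which their types are constant and their $v_j$ converge. Then their triples $(A_j,D_j,X_j(0))$ converge jointly in distribution to those of independent stationary $M/G/1$ queues, with arrival rates $r\lim v_j$ and service laws $F_j$.
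\end{definition}

\subsection{Open networks}

\begin{theorem}\label{th:open}
Let Assumption \ref{as:thin} hold. Suppose that $\sup_n\max_jv_jm_j<1$ and
\begin{equation}\label{kill}
\lim_{k\to\infty}\sup_n\max_j\P(J_k\ne\partial\mid J_0=j)=0.
\end{equation}
Then the Poisson hypothesis holds with rates $v_j$ on the set of all nodes.
\end{theorem}

Condition \eqref{kill} says that the number of services already received by a customer arriving at $j$ is tight, uniformly in $j$ and $n$. The service laws are arbitrary. In particular, they may be constant or have infinite variance.

\subsection{Closed networks}

\begin{assumption}\label{as:closed}
We have $\alpha=0$, the matrix $P$ is stochastic and irreducible, and $v_j=v_{a(j)}$ depends only on the type. The fraction of nodes of type $a$ tends to $w_a>0$. The number $M_n$ of customers satisfies $M_n/n\to\kappa\in(0,\infty)$. Each $F_a$ is nonarithmetic and has finite variance.
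\end{assumption}

The mean number of customers in a stationary $M/G/1$ queue with arrival rate $\lambda$ is
\[
L_a(\lambda)=\lambda m_a+\frac{\lambda^2\int s^2F_a(ds)}{2(1-\lambda m_a)},\qquad \lambda m_a<1,
\]
and we set $L_a(\lambda)=\infty$ for $\lambda m_a\ge1$. Let $r^*$ be the unique solution of
\begin{equation}\label{rstar}
\sum_aw_aL_a(r^*v_a)=\kappa .
\end{equation}
Let $\pi_j=v_j/\sum_iv_i$. This is the invariant law of the backward route.

\begin{theorem}\label{th:local}
Let Assumptions \ref{as:thin} and \ref{as:closed} hold, and let $J_0$ have law $\pi$. Every subsequence has a further subsequence along which the types and the triples $(A_j,D_j,X_j(0))$ of the nodes $J_0,J_1,\dots$ converge jointly in distribution. In the limit there is a random variable $R\ge0$ such that, given $R$ and the types, these nodes are independent stationary $M/G/1$ queues, a node of type $a$ having arrival rate $Rv_a$.
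\end{theorem}

\begin{theorem}\label{th:closed}
Let Assumptions \ref{as:thin} and \ref{as:closed} hold, together with one of the following conditions.
\begin{itemize}
\item[(i)] $v_iP_{ij}=v_jP_{ji}$ for all $i,j$.
\item[(ii)] $P_{ij}\le C/n$ for all $i,j$, and $\sum_{i\in U,\,j\notin U}P_{ij}\ge c\min(|U|,n-|U|)$ for every set $U$ of nodes, where $c>0$.
\end{itemize}
Then the Poisson hypothesis holds with rates $r^*v_j$ outside a set of $o(n)$ nodes, which can be taken empty in case (ii). Moreover, the throughput of node $j$ is $(r^*+o(1))v_j$ uniformly in $j$, and
\begin{equation}\label{means}
\frac1n\sum_j\big|\E Q_j(0)-L_j(r^*v_j)\big|\to0 .
\end{equation}
\end{theorem}

\subsection{On the assumptions}

\begin{example}
Take a network with $p$ nodes and routing matrix $P^0$. Make $N$ copies of each node, and let $P_{ij}=P^0_{a(i)a(j)}/N$. If the original network is open with loads in $(0,1)$, Theorem \ref{th:open} applies. If it is closed and irreducible, with service laws as in Assumption \ref{as:closed}, Theorem \ref{th:closed}(ii) applies for every $\kappa$. The closed network with $p=1$ is that of \cite{RS05}.
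\end{example}

\begin{example}
Let the customers perform simple random walks on a connected regular graph whose degree tends to infinity, however slowly. Then $v\equiv1$, and Theorem \ref{th:closed}(i) applies to any arrangement of the types. No expansion is needed. Hypercubes are covered, and so are tori of any dimension and size with steps of diverging range.
\end{example}

Neither condition on $F_a$ in Assumption \ref{as:closed} can be dropped. With unit service times there is a stationary regime in which all services begin on a uniformly shifted copy of $\mathbb Z$, so the inputs are far from Poisson. If some $F_a$ has infinite variance, then $L_a(\lambda)=\infty$ for $\lambda>0$, and Lemmas \ref{lem:rolski} and \ref{lem:limit}(b) show that the throughputs tend to zero.

We do not know whether $R=r^*$ for all routing matrices in Theorem \ref{th:local}. We do not treat open networks that violate \eqref{kill}.

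\section{Proofs for the convergence to conditionally Poisson inputs}\label{sec:cox}

\subsection{Technical preliminaries}

This subsection concerns one queue with service law $F$, mean $m$, and associated function $L$. Let $\Pi$ be a unit Poisson process. For a nonnegative, nondecreasing, right continuous function $\La$ on $[s,\infty)$, let $D[\La](t)$ be the number of departures by time $t$ when $\Pi(\La(t))$ customers arrive by time $t$. If $\La(s)>0$, a batch arrives at time $s$. Put $\cM[\La]=\E D[\La]$. The initial state is fixed, and we write $\cM_s$ when the queue starts empty at time $s$.

All departures in an interval, except the first, end services that begin in that interval. Comparison with a renewal process gives, for each $b\ge1$,
\begin{equation}\label{mom}
\big\|D(u,u+t]\big\|_{L^b}\le C_b(1+t).
\end{equation}
This bound is uniform in the input and the initial state, and it also holds for a node of a network.

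\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Take $s=0$ and any initial state. If $\La\le\La'$, then $D[\La]\le D[\La']$. If $g$ is nonnegative, nondecreasing and right continuous, then $\cM[\La+g]\le\cM[\La]+F*g$.
\item[(ii)] Load an empty queue at time $s$ with $Q$ customers whose total work is $V$. The mean number present at time $t$ increases by an amount in $[0,C(1+Q+V)\sqrt{\mathsf p}\,]$, where $\mathsf p$ is the probability that the loaded queue is nonempty throughout $[s,t]$.
\item[(iii)] Let the queue be empty at time $s$, with $\La(s)=0$. If $\La(t)-\La(u)\le f+r(t-u)$ for all $u\in[s,t]$, where $r>0$, then the mean number present at time $t$ is at most $f+L(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the same $\Pi$, and give the $k$-th customer the same service time $S_k$ in both systems. The arrival and departure times satisfy $d_k=\max(a_k,d_{k-1})+S_k$, which gives the first claim. For the second, realize the input as the union of independent Poisson inputs with means $\La$ and $g$, each customer having its own service time. The added customers can only delay the others. An added customer who arrives at time $u$ has left by time $t$ with probability at most $F(t-u)$.

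(ii) Let each arriving customer have the same service time in both systems. Each departure is delayed by an amount in $[0,V]$, and the queues coincide once the loaded one has emptied. Before then, they differ at time $t$ by at most $Q+D(t-V,t]$ customers, where $D$ refers to the unloaded queue. Now use \eqref{mom} and the Cauchy--Schwarz inequality.

(iii) On $[s,t]$ we have $\La(u)\ge\La'(u):=(\La(t)-f-r(t-u))^+$. The function $\La'$ describes an input of constant rate $r$, switched on at or after time $s$. By (i) and (A2), $\cM_s[\La](t)\ge\La'(t)-L(r)\ge\La(t)-f-L(r)$.
\end{proof}

We also need a continuity property. Consider two initially empty queues on $[s,T]$ with the same service times and with arrival counting functions $A,A'$. Then $\sum_k|a_k\wedge T-a_k'\wedge T|=\int_s^T|A-A'|dt$, and this bounds every $|d_k\wedge T-d'_k\wedge T|$. Hence, for $\varphi$ Lipschitz and vanishing on $[T,\infty)$,
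\begin{equation}\label{cont}
|A(\varphi)-A'(\varphi)|+|D(\varphi)-D'(\varphi)|\le C_\varphi\,\big(A(T)+A'(T)\big)\int_s^T|A-A'|\,dt .
\end{equation}
Since $\E|\Pi(x)-\Pi(y)|=|x-y|$, the map $\La\mapsto\cM_s[\La](\varphi)$ is uniformly continuous for the norm of $L^1[s,T]$ on sets where $\La(T)$ is bounded.

Now let $\La$ be a Radon measure on $\R$. Let $q^s(t)$ be the mean number present at time $t$ in the queue that is empty at time $s$ and has Poisson input of mean $\La$. As $s\downarrow-\infty$, it increases to the mean number $q(t)$ in the Loynes queue; see (A2). Call $\La$ \emph{subcritical} if $\limsup_{t\to\infty}m\La(-t,0]/t<1$. In that case let $\cM_{-\infty}[\La]$ be the mean departure measure of the Loynes queue. By (A2) and \eqref{mom}, it is the limit of $\cM_s[\La]$ on bounded sets.

\begin{lemma}\label{lem:min}
Let $\La$ be subcritical and $h>0$. If $\La(t,t+h]\ge x$ for all $t$, then $\cM_{-\infty}[\La](t,t+h]\ge x$ for all $t$.
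\end{lemma}

\begin{proof}
Let $x>0$. For $t\ge s-h$ we have $\La(s,t+h]\ge(x+\La(s,t])\bone_{t\ge s}$. Let $\tilde q^s(t)$ be the mean number present at time $t$ for the input on the right, which has an extra Poisson batch of mean $x$ at time $s$. Lemma \ref{lem:basic}(i) gives, for $t\ge s$,
\[
\cM_s[\La](t+h)\ge x+\La(s,t]-\tilde q^s(t)=x+\cM_s[\La](t)-\big(\tilde q^s(t)-q^s(t)\big).
\]
Given the batch, the probability that the queue stays nonempty on $[s,t]$ tends to zero as $s\to-\infty$. The size and the work of the batch are integrable. So $\tilde q^s(t)-q^s(t)\to0$, by Lemma \ref{lem:basic}(ii) and dominated convergence.
\end{proof}

The inequality in the next lemma is Rolski's \cite{Ro}. We include its proof because we need the case of equality.

\begin{lemma}\label{lem:rolski}
Let $\La$ be a stationary ergodic random measure with intensity $\lambda\in(0,\infty)$. Then $\E q(0)\ge L(\lambda)$. If $F$ is nonarithmetic and $\E q(0)=L(\lambda)<\infty$, then $\La=\lambda\ell$ a.s. The mean workload of the Loynes queue is at most $m\E q(0)+\frac\lambda2\int s^2F(ds)$.
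\end{lemma}

\begin{proof}
Let $G(t)=\La(0,t]$ for $t\ge0$ and $G(t)=-\La(t,0]$ for $t<0$, and put $\theta(u)=\inf\{t:G(t)\ge u\}$. Define a law $\P^0$ on functions vanishing at $0$ by setting, for $f\ge0$,
\[
\E^0f=\frac1\lambda\E\int_0^{G(1)}f\big(\theta(u+\cdot)-\theta(u)\big)du
=\lim_{U\to\infty}\frac1U\int_0^Uf\big(\theta(u+\cdot)-\theta(u)\big)du .
\]
The second equality holds a.s., by the ergodic theorem. It shows that under $\P^0$ the canonical function, again denoted by $\theta$, has stationary increments and satisfies $\E^0\theta(u)=u/\lambda$. Being monotone, it is continuous in $L^1(\P^0)$.

The customers can be indexed by the points $u$ of a unit Poisson process on $\R$, independent of $\La$, with customer $u$ arriving at time $\theta(u)$. The formulas of Campbell and Mecke give Little's law in the form
\[
\E q(0)=\lambda(m+\E^0W),\qquad W=\sup_{u\ge0}\big(Y(u)+\theta(-u)\big).
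\]
Here $Y$ is a compound Poisson process with rate one and jump law $F$, independent of $\theta$. In the same way the mean workload equals $\lambda m\E^0W+\frac\lambda2\int s^2F(ds)$, which gives the last claim. By Jensen's inequality,
\[
\E^0[W\mid Y]\ge W_0:=\sup_{u\ge0}\big(Y(u)-u/\lambda\big),
\]
and $\lambda(m+\E W_0)=L(\lambda)$ by (A1). This proves the inequality.

Suppose that equality holds with finite values. Then $W=0$ a.s. on $\{W_0=0\}$. Let $(u_1,S_1)$ be the position and size of the first jump of $Y$. On $\{u_1\ge\lambda S_1\}$ we have $\P(W_0=0\mid u_1,S_1)\ge1-\lambda m>0$. Also, $W=0$ implies $\theta(-u_1)\le-S_1$. By independence, for $F$-a.e. $s$ and a.e. $u>\lambda s$, we get $\theta(-u)\le-s$, $\P^0$-a.s. Letting $u\downarrow\lambda s$ gives $\theta(-\lambda s)\le-s$. Both sides have the same mean, so they are equal a.s.

The set of $s\in\R$ for which $\theta(\lambda s)=s$ a.s. is a closed subgroup, by stationarity of the increments and $L^1$ continuity. It carries $F$, so it is $\R$. Thus $\La=\lambda\ell$ with positive probability, and then a.s. by ergodicity.
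\end{proof}

\subsection{Representation of the inputs and proof roadmap}\label{sec:rep}

In the rest of this section only Assumption \ref{as:thin} is used. Define
\begin{equation}\label{La}
\La_j=\alpha_j\ell+\sum_iP_{ij}D_i .
\end{equation}
By \eqref{traffic}, $\sum_iP_{ij}\le C$. We process simultaneous service completions one at a time, in a fixed order. Then $A_j-\La_j$ is a martingale with jumps bounded by one, and its predictable variation is at most $\La_j$. So \eqref{mom} also holds for $\La_j$ and $A_j$, and
\begin{equation}\label{AL}
\E\sup_{t\le h}\big|A_j(0,t]-\La_j(0,t]\big|^2\le C(1+h).
\end{equation}
In a stationary regime, (A3) applied to $Q_j$ shows that $A_j$ and $D_j$ have the same intensity $\lambda_j$. Hence $(\lambda_j)$ solves \eqref{traffic}. Campbell's formula gives
\begin{equation}\label{resid}
\P(H_j(0)>x)=\lambda_j\int_x^\infty(1-F_j(s))ds,\qquad \P(Q_j(0)>0)=\lambda_jm_j .
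\end{equation}

We next construct the network from a given state at time $0$. Take independent unit Poisson processes $\Pi_1,\dots,\Pi_n,\Pi_\partial$, and for each node an independent sequence of future service times. We raise levels $\La^*_j$, initially zero, as follows.
\begin{itemize}
\item Between service completions, $\La_j^*$ grows at speed $\alpha_j$, where $\alpha_\partial=0$. When it reaches a point of $\Pi_j$, a customer enters node $j$.
\item At a completion at node $i$, every $\La_j^*$, including $\La^*_\partial$, is raised by $\xi P_{ij}$. Here $\xi$ is the smallest number for which some level reaches a new point of its process. The customer moves to the corresponding node, or leaves if the process is $\Pi_\partial$.
\end{itemize}
The second rule is the soft local time construction of \cite{PT}. After each step, the distances from the levels to the next points are i.i.d. standard exponentials, independent of the past and of the service times. So each $\xi$ is standard exponential given the past, the destination has law $P_{i\cdot}$, and the process has the law of the network. We obtain
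\begin{equation}\label{rep}
A_j(t)=\Pi_j(\La_j^*(t)),\qquad D_j=D_j[\La^*_j],\qquad \E\sup_{t\le T}|\La_j^*(t)-\La_j(t)|^2\le C_T\,\ep_n .
\end{equation}
The last bound is Doob's inequality, since $\La_j^*-\La_j$ is the sum of the terms $(\xi-1)P_{ij}$ over all completions.

\smallskip
{\bf Roadmap.} Proposition \ref{prop:replace} replaces $\La_j^*$ in \eqref{rep} by a deterministic function. Lemma \ref{lem:limit} deduces that the limiting inputs are conditionally Poisson, and reduces the theorems to showing that the limit of $\La_j$ is the right multiple of $\ell$. Proposition \ref{prop:route} turns \eqref{La} into an identity between the limits at successive nodes of the backward route. In Section \ref{sec:complete} we combine this identity with Lemma \ref{lem:min} for open networks, and with Lemmas \ref{lem:basic}(iii) and \ref{lem:rolski} for closed ones.

\subsection{Replacement of the random intensities}

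\begin{prop}\label{prop:replace}
Fix $T>0$. For each initial state $x$ of the network there are deterministic, nondecreasing, right continuous functions $\bar\La_j\le C_T$ on $[0,T]$, measurable in $x$, such that for every $\delta>0$,
\[
\sup_{x}\max_j\P_x\Big(\sup_{t\le T}\big(|\La_j(t)-\bar\La_j(t)|+|\La^*_j(t)-\bar\La_j(t)|\big)>\delta\Big)\to0 .
\]
\end{prop}

\begin{proof}
Let $N_i(t)\ge D_i(t)$ count the services that node $i$ would complete by time $t$ if it never idled. Put $B_i^{0,-}=0$ and $B_i^{0,+}=\E_xN_i$, and define
\[
\La_j^{k,\pm}(t)=\alpha_jt+\sum_iP_{ij}B_i^{k,\pm}(t),\qquad B_i^{k+1,\pm}=\cM^i[\La_i^{k,\pm}],
\]
where $\cM^i$ is the map $\cM$ for node $i$ with its initial state. By Lemma \ref{lem:basic}(i), $\La_j^{k,-}$ increases with $k$, $\La_j^{k,+}$ decreases, and $\La_j^{k,-}\le\La_j^{k,+}$. Let
\[
\gamma_k(t)=\max_j\sup_{u\le t}\big(\La_j^{k,+}(u)-\La_j^{k,-}(u)\big)/v_j,\qquad \Phi=\max_aF_a .
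\]
The same lemma and $\sum_iv_iP_{ij}\le v_j$ give the Volterra inequality $\gamma_{k+1}\le\Phi*\gamma_k$. Since $\Phi$ is a distribution function with $\Phi(0)=0$, we get $\gamma_k(T)\le C_T\Phi^{*k}(T)\to0$. Let $\bar\La_j$ be the common limit of the two sequences.

By \eqref{rep}, it suffices to show for each $k$ and $\delta$ that, uniformly in $x$ and $j$,
\begin{equation}\label{sandwich}
\P_x\big(\La_j^{k,-}-\delta\le\La_j\le\La_j^{k,+}+\delta\text{ on }[0,T]\big)\to1 .
\end{equation}
Let $Z_i$ be independent nondecreasing right continuous processes with $0\le Z_i\le N_i$, and let $Z=\sum_iP_{ij}Z_i$. Then
\begin{equation}\label{ulln}
\E_x\sup_{t\le T}|Z(t)-\E_xZ(t)|\le C_T\,\ep_n^{1/3}.
\end{equation}
Indeed, $Z(t)$ and $Z(t-)$ have variance at most $C_T\ep_n$. Choose $O(\ep_n^{-1/3})$ points such that $\E_xZ$ varies by at most $\ep_n^{1/3}$ on each open interval between them. Bound the maximum of the errors at these points by the square root of the sum of their squares, and use monotonicity.

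For $k=0$, \eqref{sandwich} follows from \eqref{ulln} with $Z_i=N_i$. Suppose that it holds for $k$. Let $\Omega_i$ be the event in \eqref{sandwich} with $\La_i^*$ in place of $\La_i$. By \eqref{rep}, its probability also tends to one uniformly. By Lemma \ref{lem:basic}(i), on $[0,T]$,
\[
D_i[(\La_i^{k,-}-\delta)^+]-N_i(T)\bone_{\Omega_i^c}\le D_i\le D_i[\La_i^{k,+}+\delta]+N_i(T)\bone_{\Omega_i^c}.
\]
The processes $D_i[\La_i^{k,+}+\delta]$ are independent, because their intensities are deterministic, and their means are at most $B_i^{k+1,+}+\delta$. Likewise the processes $D_i[(\La_i^{k,-}-\delta)^+]$ are independent, with means at least $B_i^{k+1,-}-\delta$. Moreover, $\E_x[N_i(T)\bone_{\Omega_i^c}]\to0$ uniformly. Multiply by $P_{ij}$, sum over $i$, and apply \eqref{ulln}. This gives \eqref{sandwich} for $k+1$ with $C\delta$ in place of $\delta$, which suffices since $\delta$ is arbitrary.
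\end{proof}

We apply this to the stationary network on an interval $[-K,T]$, conditionally on its state at time $-K$. Let $\cA_j$ be the arrival process at node $j$, marked by the service times. Let $\bar\cA_j$ have counting function $\bar A_j=\Pi_j\circ\bar\La_j$ and the same sequence of marks. Given the state at time $-K$, the $\bar\cA_j$ are independent Poisson random measures with means $\bar\La_j\otimes F_j$. If $|\La_j^*-\bar\La_j|\le\delta$, then $|A_j-\bar A_j|\le\Pi_j(\bar\La_j+\delta)-\Pi_j((\bar\La_j-\delta)^+)$, which has mean at most $2\delta$. Therefore
\begin{equation}\label{close}
\int_{-K}^T|A_j-\bar A_j|\,dt\to0\quad\text{in probability, uniformly in }j.
\end{equation}

\subsection{Limits at finitely many nodes}

The measures $\La_j$ are tight by \eqref{mom}. Their limits are stationary, with the limiting intensity, and so have a.s. no atom at a given time.

\begin{lemma}\label{lem:limit}
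Choose finitely many nodes, independently of the network, which are distinct with probability tending to one. Suppose that their pairs $(\La_j,a(j))$ converge jointly in distribution.
\begin{itemize}
\item[(a)] Jointly with these pairs, the $\cA_j$ converge to measures which, given the limiting pairs $(\La,a)$, are independent and Poisson with means $\La\otimes F_a$.
\item[(b)] For each chosen node, $\liminf_n\E Q_j(0)\ge\E q(0)$, where $q$ is computed from its limit $(\La,a)$.
\item[(c)] If the limit $\La$ at a chosen node is a.s. subcritical, then
\[
\lim_{K\to\infty}\limsup_n\P(Q_j>0\text{ throughout }[0,K])=0 .
\]
\item[(d)] Suppose that each limit is $\La=\lambda\ell$, with a possibly random $\lambda<1/m_a$. Then the triples $(A_j,D_j,X_j(0))$ converge, jointly with the pairs, to those of conditionally independent stationary $M/G/1$ queues with these rates.
\end{itemize}
\end{lemma}

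\begin{proof}
(a) On $[-K,T]$ we may replace $(\La_j,\cA_j)$ by $(\bar\La_j,\bar\cA_j)$, by Proposition \ref{prop:replace} and \eqref{close}. It remains to pass to the limit in the conditional Laplace functional $\prod_j\exp\{-\int(1-e^{-f_j})\,d(\bar\La_j\otimes F_j)\}$.

(b) Removing the customers present at time $-K$ can only decrease $\int_0^1Q_j(t)dt$. For the resulting queue this integral is $A(\varphi)-D(\varphi)$, where $\varphi(u)=\ell([0,1]\cap[u,\infty))$. By \eqref{cont} and \eqref{close} we may replace its input by $\bar\cA_j$. The continuity of $\cM_{-K}$ then gives $\liminf_n\E Q_j(0)\ge\E\int_0^1q^{-K}(t)dt$. Let $K\to\infty$.

(c) Let $V$ be the workload of the node, $W_K$ the work arriving in $(0,K]$, and $Z_K\le W_K$ the workload at time $K$ if the node is emptied at time $0$. Then $V(K)-V(0)\le Z_K$, so (A3) gives $\E(V(K)-V(0))^-\le\E Z_K$. If the node is busy throughout $[0,K]$, then $V(K)-V(0)=W_K-K$. Hence, for $\eta>0$, the probability in (c) is at most
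\[
\P\big(W_K\ge(1-\eta)K\big)+\frac{\E Z_K}{\eta K}.
\]
By (a), $(W_K,Z_K)$ converges in distribution. The mean of $W_K$ converges to that of its limit, so both variables are uniformly integrable. In the limit, $W_K/K$ converges in $L^1$ as $K\to\infty$ to a variable which is a.s. below one. Also, $Z_K$ is stochastically bounded by the finite Loynes workload, so $\E Z_K=o(K)$. Now let $K\to\infty$ and then $\eta\to0$.

(d) By (c), with probability close to one, each node agrees on $[-K/2,\infty)$ with the queue started empty at time $-K$. The same is true in the limit. The triple of the restarted queue is a function of the marked input. This function is a.s. continuous at the limit, which has no simultaneous arrivals and no arrival or departure at a given time.
\end{proof}

\subsection{Limits along the backward route}

Put $\La_\partial=\ell$, $v_\partial=1$ and $a(\partial)=\partial$. For any initial laws of $J_0$, we can pass to a subsequence along which
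\begin{equation}\label{routelim}
\big(\La_{J_k},v_{J_k},a(J_k)\big)_{k\ge0}\Rightarrow\big(\La^{(k)},v^{(k)},a^{(k)}\big)_{k\ge0}.
\end{equation}
Let $\cG_k$ be generated by the limiting triples with index at most $k$. When $\La^{(k)}$ is subcritical for its type, define the normalized mean output $\beta^{(k)}$, together with the normalized input $\nu^{(k)}$, by
\[
\nu^{(k)}=\La^{(k)}/v^{(k)},\qquad \beta^{(k)}=\cM_{-\infty}[\La^{(k)}]/v^{(k)} .
\]
The first formula is used in all cases, and we set $\beta^{(k)}=\ell$ on $\{a^{(k)}=\partial\}$.

\begin{prop}\label{prop:route}
If $\La^{(k+1)}$ is a.s. subcritical on $\{a^{(k+1)}\ne\partial\}$, then $\nu^{(k)}=\E[\beta^{(k+1)}\mid\cG_k]$.
\end{prop}

\begin{proof}
Let $\varphi$ be Lipschitz with support in $[-T,T]$, and let $K>T$. Let $\bar D_i$ be the departure process of a queue which is empty at time $-K$ and has input $\bar\cA_i$. By conditional independence and \eqref{mom},
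\[
\E\Big(\sum_iP_{ij}\big(\bar D_i(\varphi)-\cM_{-K}[\bar\La_i](\varphi)\big)\Big)^2\le C\ep_n .
\]
Replacing $\bar\La_i$ by $\La_i$ costs $o(1)$ in $L^1$, uniformly in $i$. Let $\mathsf p_i$ be the probability that node $i$ is busy throughout $[-K,-T]$, and let $\mathsf p_\partial=0$. If the node empties in this interval, it agrees afterwards with the queue restarted at time $-K$. So \eqref{mom}, \eqref{cont} and \eqref{close} give
\[
\E|D_i(\varphi)-\bar D_i(\varphi)|\le o(1)+C\sqrt{\mathsf p_i},
\]
where $C$ does not depend on $K$. Put $\beta^K_i=\cM_{-K}[\La_i]/v_i$ and $\beta_\partial^K=\ell$. Dividing \eqref{La} by $v_j$, we obtain
\[
\E\Big|\frac{\La_{J_k}(\varphi)}{v_{J_k}}-\E\big[\beta^K_{J_{k+1}}(\varphi)\,\big|\,\text{the network},J_0,\dots,J_k\big]\Big|\le o(1)+C\big(\E\,\mathsf p_{J_{k+1}}\big)^{1/2}.
\]
Test this against a bounded continuous function of the triples with index at most $k$. Let $n\to\infty$ and then $K\to\infty$. The right side vanishes by Lemma \ref{lem:limit}(c), and $\cM_{-K}[\La^{(k+1)}](\varphi)$ converges boundedly to $\cM_{-\infty}[\La^{(k+1)}](\varphi)$.
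\end{proof}

\section{Completing the proofs of the theorems}\label{sec:complete}

\subsection{Proof of Theorem \ref{th:open}}

By \eqref{kill}, equation \eqref{traffic} has a unique solution, so $\lambda_j=v_j$. We first show that the limits in \eqref{routelim} are subcritical. Let
\[
g_j(h)=v_j^{-1}\,\E\sup_{t\le h}\big(v_jt-\La_j(0,t]\big)\le h,\qquad
\zeta_i=2\sup_{t\le h}|N_i(t)-t/m_i|,
\]
with $N_i$ as in the proof of Proposition \ref{prop:replace}. The residual times are tight by \eqref{resid}. Hence the law of large numbers and \eqref{mom} give $\E\zeta_i=o(h)$ as $h\to\infty$, uniformly in $i$ and $n$.

For $t\le h$, let $u$ be the supremum of the times in $[0,t]$ at which node $i$ is empty, with $u=0$ if there are none. The customers who arrived in $(0,u)$ have left by time $u$, and the server works throughout $(u,t)$. Thus
\[
D_i(0,t]\ge A_i(0,u)+(t-u)/m_i-\zeta_i\ge A_i(0,u)+v_i(t-u)-\zeta_i .
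\]
We also have $v_jt-\La_j(0,t]=\sum_iP_{ij}(v_it-D_i(0,t])$. Together with \eqref{AL}, this yields
\[
g_j(h)\le\sum_i\hat P_{ji}\,g_i(h)+o(h).
\]
Iterating and using \eqref{kill}, we find $g_j(h)=o(h)$, uniformly in $j$ and $n$. As $\E\La_j(0,h]=v_jh$, it follows that $\E|\La_j(0,h]-v_jh|\le2v_jg_j(h)=o(h)$. So every $\nu^{(k)}$ has rate one, and $\La^{(k)}$ is subcritical on $\{a^{(k)}\ne\partial\}$.

Now let $J_0$ be any deterministic sequence of nodes, and take a limit \eqref{routelim}. Fix $h>0$ and put
\[
x_k=\Big(h-\inf_t\nu^{(k)}(t,t+h]\Big)^+ .
\]
The infimum may be taken over rational $t$. Lemma \ref{lem:min} gives $\beta^{(k+1)}(t,t+h]\ge h-x_{k+1}$. Hence $x_k\le\E[x_{k+1}\mid\cG_k]$, by Proposition \ref{prop:route}. It follows that
\[
\E x_0\le\E x_k\le h\,\P(a^{(k)}\ne\partial)\to0\qquad\text{as }k\to\infty .
\]
Thus $\nu^{(0)}(t,t+h]\ge h$ a.s. Its mean is $h$, so $\nu^{(0)}=\ell$. This holds for every sequence of nodes and every subsequential limit. Lemma \ref{lem:limit}(d) completes the proof. \qed

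\subsection{Proof of Theorem \ref{th:local}}

Take a limit \eqref{routelim} with $J_0$ of law $\pi$. The limiting triples form a stationary sequence in $k$. Let $R_k$ be the rate of $\nu^{(k)}$. Below, $\La,v,L,q$ refer to the triple with index $1$, and $B=\cM_{-\infty}[\La]$.

\smallskip
\emph{Step 1. The rate is constant along the route.} We have $\E Q_{J_1}(0)\le CM_n/n$, so $\E q(0)<\infty$ by Lemma \ref{lem:limit}(b). Apply Lemma \ref{lem:rolski} to the ergodic components of $\La$, given the type. It shows that $\La$ is a.s. subcritical, that the Loynes workload is integrable, and that
\begin{equation}\label{lower}
\E[q(0)/v]\ge\E[L(R_1v)/v].
\end{equation}
Conservation of customers gives
\begin{equation}\label{cons}
B(-s,0]=\La(-s,0]+q(-s)-q(0).
\end{equation}
Divide by $vs$, let $s\to\infty$ in $L^1$, and use Proposition \ref{prop:route}. We get $R_0=\E[R_1\mid\cG_0]$. Both rates are bounded and they have the same law, so they are equal. Thus all $R_k$ equal one variable $R$.

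\smallskip
\emph{Step 2. Burstiness of the output.} Fix $\eta>0$ and $\tau>T>0$. For a measure $\nu$ put
\[
f_\tau(\nu)=\sup_{0\le s\le\tau}\big(\nu(-s,0]-(R+\eta)s\big)\ge0 .
\]
Let $r=(R+\eta)v$ and $y(s)=\La(-s,0]-rs$. By Lemma \ref{lem:basic}(iii), for $0\le s\le\tau$,
\begin{equation}\label{barrier}
y(s)+q^{-\tau}(-s)\le L(r)+\sup_{s\le s'\le\tau}y(s').
\end{equation}

Let $Q(t)$ and $V(t)$ be the number of customers and the workload in the Loynes queue. Let $\mathsf p_u(t)$ be the probability that it stays nonempty on $[t,t+u]$, given the triple and the remaining service times of the customers present at $t$. With the constant of Lemma \ref{lem:basic}(ii), put
\[
e_u(t)=C\,\E\big[(1+Q(t)+V(t))\sqrt{\mathsf p_u(t)}\;\big|\;\La,a^{(1)}\big].
\]
This is stationary in $t$ and nonincreasing in $u$. By Step 1, $\E e_0(0)<\infty$ and $\E e_u(0)\to0$ as $u\to\infty$. Lemma \ref{lem:basic}(ii) gives $q(-s)\le q^{-\tau}(-s)+e_{\tau-s}(-\tau)$. Insert this and \eqref{barrier} into \eqref{cons}, and treat $s\le\tau-T$ and $s>\tau-T$ separately. We obtain
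\begin{equation}\label{key}
vf_\tau(\beta^{(1)})\le vf_\tau(\nu^{(1)})+L(r)-q(0)+e_T(-\tau)+e_0(-\tau)\bone_{\Omega_\tau},
\end{equation}
where $\Omega_\tau=\{\sup_{[\tau-T,\tau]}y+e_0(-\tau)>0\}$. Since $y(s)\to-\infty$ a.s., we have $\P(\Omega_\tau)\to0$ as $\tau\to\infty$. So the last two terms of \eqref{key} vanish in mean as $\tau\to\infty$ and then $T\to\infty$.

\smallskip
\emph{Step 3. Equality in \eqref{lower}.} For $\delta>0$, let $\Gamma_\delta\in\sigma(R)$ be the event that $Rv_am_a\le1-\delta$ for every $a$ with $\P(a^{(1)}=a\mid R)>0$. There are finitely many types and $\La$ is subcritical, so $\P(\Gamma_\delta)\uparrow1$ as $\delta\downarrow0$. For small $\eta$, $L(r)$ is bounded on $\Gamma_\delta$.

The variable $R$ is the rate of both $\nu^{(0)}$ and $\nu^{(1)}$, and these measures have the same law. By Proposition \ref{prop:route} and Jensen's inequality,
\[
\E[f_\tau(\nu^{(1)});\Gamma_\delta]=\E[f_\tau(\nu^{(0)});\Gamma_\delta]\le\E[f_\tau(\beta^{(1)});\Gamma_\delta].
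\]
These means are finite. Divide \eqref{key} by $v$, take means on $\Gamma_\delta$, and let $\tau$ and then $T$ tend to infinity. This gives
\[
\E[q(0)/v;\Gamma_\delta]\le\E[L((R+\eta)v)/v;\Gamma_\delta].
\]
Letting $\eta\downarrow0$ and then $\delta\downarrow0$, we see that \eqref{lower} is an equality. So equality holds in Lemma \ref{lem:rolski} for almost every ergodic component. Hence $\La=Rv\ell$, which is also true when $R=0$.

By stationarity, $\nu^{(k)}=R\ell$ for all $k$. Since $\hat P_{ji}\le C\ep_n$, the nodes $J_0,\dots,J_k$ are distinct with probability tending to one. Lemma \ref{lem:limit}(d) completes the proof. \qed

\subsection{The rate for reversible routing}\label{sec:rev}

By irreducibility, $\lambda_j=r_nv_j$ for a bounded sequence $r_n$. Take a subsequence as in Theorem \ref{th:local}, along which also $r_n\to\bar r$. Then
\begin{equation}\label{meanR}
\E[R\mid a^{(1)}]=\bar r .
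\end{equation}
In particular $\bar rv_am_a<1$ for all $a$. We show that $R=r^*$ under condition (i). The tool is a stationary identity for a quadratic function of the state, as in the performance bounds of \cite{KK}.

Put $z_j=v_jm_j$. Let $c_j^2$ be the variance of $F_j$ divided by $m_j^2$, and let $\sigma_j=(c_j^2-1)/2$. Define
\[
b_j=\frac{\bone_{Q_j>0}}{m_j},\qquad Y_j=\frac{H_j}{m_j}-\bone_{Q_j>0},\qquad U=Q+(I-P^{\mathsf T})Y-M_n\pi .
\]
Then $\sum_jU_j=0$. By \eqref{resid}, $\E b_j=r_nv_j$ and $\E Y_j=r_nz_j\sigma_j$. The matrix $\Delta=\operatorname{diag}(v)(I-P)$ is symmetric and nonnegative definite, and its kernel consists of the constants. For vectors with zero sum, let $\cE(u)=\langle u,\Delta^{-1}u\rangle$.

Between completions, $\dot U=-(I-P^{\mathsf T})b=-\Delta(b/v)$. So $\cE(U)$ has derivative $-2\sum_jU_jb_j/v_j$. Let $(\mathsf e_j)$ be the standard basis. At a completion at $i$ with destination $j$, the jump of $U$ is
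\[
\mathsf e_j-P_{i\cdot}+\sum_k(S_k/m_k-1)(\mathsf e_k-P_{k\cdot}).
\]
The sum is over the nodes $k\in\{i,j\}$ at which a service begins, and $S_k$ is the length of that service. The terms of this jump are conditionally centered and orthogonal. Since $\mathsf e_i-P_{i\cdot}=\Delta\mathsf e_i/v_i$, we have
\begin{gather*}
\cE(\mathsf e_i-P_{i\cdot})=\frac{1-P_{ii}}{v_i},\qquad
\sum_jP_{ij}\cE(\mathsf e_j-P_{i\cdot})=\sum_jP_{ij}\cE(\mathsf e_j-\mathsf e_i)-\frac{1-P_{ii}}{v_i},\\
\sum_{i,j}v_iP_{ij}\cE(\mathsf e_j-\mathsf e_i)=2\operatorname{tr}(\Delta^{-1}\Delta)=2(n-1).
\end{gather*}
The last formula is Foster's identity for effective resistances. It is the reason why the geometry of the network plays no role.

We now apply (A3) to $\cE(U(1))-\cE(U(0))$. For fixed $n$, all terms in its expansion are integrable. Indeed, $\sup_{[0,1]}|U|$ is at most a constant times $1+\sum_jH_j(0)$ plus the total length of the services begun in $(0,1]$. The first quantity is integrable and the second is square integrable. Given the state at time $0$, the number of completions has bounded moments of all orders. Services begin and end at node $i$ at rate $r_nv_i$, so
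\[
\sum_j\E[U_jb_j]/v_j=r_n\Big(n-1+\sum_i\sigma_i(1-P_{ii})\Big).
\]
Using $(Q_j+Y_j)b_j=(Q_j+Y_j)/m_j$, we can rewrite this as
\begin{equation}\label{identity}
\sum_j\Big(\frac1{z_j}-r_n\Big)\E Q_j=r_n\Big(n-1-\sum_i\sigma_iP_{ii}\Big)+\sum_{i,j}P_{ij}\frac{\E[Y_ib_j]}{v_j}.
\end{equation}

Divide \eqref{identity} by $\sum_jv_j$. The last sum becomes $\E[Y_{J_1}b_{J_0}/(v_{J_1}v_{J_0})]$. The $Y_j$ are uniformly integrable, by \eqref{resid} and finiteness of the variances. So by Theorem \ref{th:local} this term tends to $\E[\sigma zR^2/v]$, where $\sigma,z,v,L$ refer to $a^{(1)}$. By \eqref{meanR} and the formula for $L$, the right side tends to
\[
\E\big[(R+\sigma zR^2)/v\big]=\E\big[L(Rv)(1/z-R)/v\big].
\]
By Fatou's lemma, the limit of the left side is at least $\E[L(Rv)(1/z-\bar r)/v]$. Subtracting, and using \eqref{meanR} again, we find
\[
\E\big[\big(L(Rv)-L(\bar rv)\big)(R-\bar r)/v\big]\le0 .
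\]
Each $L_a$ is strictly increasing where it is finite, so $R=\bar r$ a.s. Then there is no loss in Fatou's lemma. The coefficients $1/z_a-\bar r$ are positive, so for each $a$ the average of $\E Q_j$ over nodes of type $a$ tends to $L_a(\bar rv_a)$. Since $\sum_jQ_j=M_n$, the number $\bar r$ solves \eqref{rstar}. Thus $R=r^*$.

\subsection{The rate for dense routing}\label{sec:dense}

Assume (ii), and take a subsequence as in Theorem \ref{th:local}. Let $Z_n$ be the lower median of the numbers $u_j=\La_j(0,1]/v_j$. Applying the cut condition to the level sets of $u$ gives
\[
c\sum_j|u_j-Z_n|\le\sum_{i,j}P_{ij}|u_i-u_j| .
\]
The right side has mean $o(n)$, because $\nu^{(0)}=\nu^{(1)}$. So $u_{J_0}-Z_n\to0$ in probability. As $Z_n$ is independent of $J_0$, the limit $R$ is independent of $a^{(0)}$.

For bounded continuous $g\ge0$, we have $\E[g(Z_n)Q_{J_0}(0)/v_{J_0}]=\E[g(Z_n)]M_n/\sum_jv_j$. Fatou's lemma gives $\E[g(R)\sum_aw_aL_a(Rv_a)]\le\kappa\,\E g(R)$, so $R\le r^*$. If the variables $Q_{J_0}(0)$ are uniformly integrable, equality holds for $g=1$, and then $R=r^*$. It remains to prove this uniform integrability.

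Let $V_j$ be the workload at time $0$, and $W_j$ the work arriving at node $j$ in $(0,K]$. For $x>K$ put $\phi(y)=((y-x)^+)^2$. The increase of $\phi$ of the workload over $[0,K]$ is at most
\[
2(V_j-x)^+(W_j-K)+(W_j+K)^2\bone_{V_j+W_j>x}.
\]
By revealing each service time when its customer arrives, we see that $\E[(V_j-x)^+W_j]=m_j\E[(V_j-x)^+\La_j(0,K]]$. By (ii) and \eqref{traffic},
\[
\La_j(0,K]\le r^*v_jK+\Xi,\qquad \Xi:=\frac Cn\sum_i\big(D_i(0,K]-r^*v_iK\big)^+ .
\]
Since $\max_ar^*v_am_a<1$, it follows from (A3) that
\begin{equation}\label{ui}
\frac{cK}n\sum_j\E(V_j-x)^+\le\E[\bar V\,\Xi]+\frac1n\sum_j\E\big[(W_j+K)^2;V_j+W_j>x\big],
\end{equation}
where $\bar V=n^{-1}\sum_jV_j$. The estimates below also give the integrability required in (A3).

Consider the first term. We have $D_i(0,K]\le Q_i(0)+A_i(0,K]$ and $R\le r^*$, so $\limsup_n\E\Xi\le C(1+\sqrt K)$. By \eqref{mom}, the fourth moment of $\Xi/(1+K)$ is bounded, even conditionally on the state at time $0$. Write $\bar V=\bar H+\bar S$, where $\bar H=n^{-1}\sum_jH_j(0)$ and $\bar S$ comes from the waiting customers. The variables $\bar H$ are uniformly integrable by \eqref{resid}, and $\bar S$ is bounded in $L^2$. For every $y>0$,
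\[
\E[\bar V\,\Xi]\le y\,\E\Xi+C(1+K)\,\E(\bar H-y)^++C\|\Xi\|_{L^1}^{1/3}\|\Xi\|_{L^4}^{2/3}.
\]
Hence $\limsup_n\E[\bar V\,\Xi]=o(K)$ as $K\to\infty$.

For the second term, fix $K$ and split each service time as $S\wedge y+(S-y)^+$. The first parts contribute at most $yA_j(0,K]$ to $W_j$, and this is bounded in $L^4$. After centering, Wald's identity shows that the second parts contribute at most $C_K\|(S-y)^+\|_{L^2}$ in $L^2$. So the $W_j^2$ are uniformly integrable. Since $\E\bar V\le C$, the second term in \eqref{ui} tends to zero as $x\to\infty$, uniformly in $n$.

Divide \eqref{ui} by $K$, and let $n$, $x$ and $K$ tend to infinity in this order. We find that the variables $V_{J_0}$ are uniformly integrable. So are the $Q_{J_0}(0)$, because $\E[V_j\mid Q_j(0)]\ge m_j(Q_j(0)-1)$. Thus $R=r^*$.

\subsection{Completing the proof of Theorem \ref{th:closed}}

By Subsections \ref{sec:rev} and \ref{sec:dense}, $\La_{J_0}/v_{J_0}\to r^*\ell$ in probability along the whole sequence, when $J_0$ has law $\pi$. In particular $r_n\to r^*$. By Markov's inequality, $\La_j/v_j\to r^*\ell$ in probability, uniformly outside a set of $o(n)$ nodes. Lemma \ref{lem:limit}(d) gives the Poisson hypothesis on the remaining nodes.

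By Fatou's lemma, $n^{-1}\sum_j(\E Q_j(0)-L_j(r^*v_j))^-\to0$. By \eqref{rstar}, $n^{-1}\sum_j(\E Q_j(0)-L_j(r^*v_j))\to0$. Together these prove \eqref{means}.

Finally, in case (ii), let $J_0$ be any deterministic sequence of nodes. The law of $J_1$ is at most $C\pi$, so $\nu^{(1)}=r^*\ell$ in every limit \eqref{routelim}. Then $\beta^{(1)}=r^*\ell$, and Proposition \ref{prop:route} gives $\nu^{(0)}=r^*\ell$. So no node needs to be excluded. \qed

\section{Appendix}

We have used three standard facts. For the first two, see \cite{BB}.

\smallskip
(A1) (Pollaczek--Khinchine.) Let $Y$ be a compound Poisson process with rate one and jump law $F$ of mean $m$, and let $W_0=\sup_{u\ge0}(Y(u)-u/\lambda)$. If $\lambda m<1$, then $\P(W_0=0)=1-\lambda m$ and $\E W_0=\lambda\int s^2F(ds)/(2(1-\lambda m))$. Otherwise $W_0=\infty$ a.s.

\smallskip
(A2) (Loynes.) Fix a marked input on $\R$, and start the queue empty at time $s$. As $s\downarrow-\infty$, the waiting times, the number present and the workload increase to limits, which define the Loynes queue. Suppose that the work arriving in $(s,0]$, minus $|s|$, tends to $-\infty$. Then these limits are finite, and for each $t$ they are attained on $[t,\infty)$ for all sufficiently negative $s$. For a homogeneous Poisson input with load below one, the Loynes queue is the stationary $M/G/1$ queue.

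\smallskip
(A3) If real random variables $X,X'$ have the same law and $(X'-X)^+$ is integrable, then $X'-X$ is integrable with mean zero. To see this, truncate both variables at $\pm y$. The positive and negative parts of the difference then have equal means, and they increase to $(X'-X)^\pm$ as $y\to\infty$.

\end{document}
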